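\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\gv}{\mathtt{g}}
\newcommand{\hv}{\mathtt{h}}
\newcommand{\kv}{\mathtt{k}}
\newcommand{\lax}{\langle x,x^*\rangle}
\newcommand{\df}[1]{\textbf{#1}}
\DeclareMathOperator{\rng}{rng}

\title[Factoring plush rational functions]{A short proof of the factorization
theorem for plurisubharmonic noncommutative rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Dym, Helton, Klep, McCullough and Vol\v{c}i\v{c} identifies the
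noncommutative rational functions that are plurisubharmonic near $0$ with the
functions $f\circ q$, where $f$ is convex rational and $q$ is analytic
rational. This article gives a short proof by finite-dimensional linear
algebra. One $2\times2$ block matrix identity factors every symmetric rational
function $r$ regular at $0$ as $f\circ q$, with $f$ and $q$ in closed form.
This particular $f$ is convex exactly when $r$ is plurisubharmonic.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This article gives a short, self-contained proof of the main theorem of
\cite{DHKMV20} (Theorem \ref{t:main}), which describes the plurisubharmonic
noncommutative (nc) rational functions. The proof supplies closed formulas for
the factors appearing in that theorem, and it recovers the test for
plurisubharmonicity found in the same paper (Theorem \ref{t:explicit}).

\subsection{Notation and terminology}
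Write $\C\lax$ for the free algebra on $x_1,\dots,x_\gv$,
$x_1^*,\dots,x_\gv^*$ with its usual involution. Its elements are evaluated at
$X\in M_n(\C)^\gv$ by substituting $X_j$ for $x_j$ and $X_j^*$ for $x_j^*$.
For a tuple $E$ of $d\times d$ matrices, put $E^*=(E_j^*)_j$ and
\[
 \rng E=\sum_j \rng E_j,\qquad \Lambda_E(x)=\sum_j E_jx_j,\qquad
 \Lambda_E(X)=\sum_j E_j\otimes X_j .
\]
In the last formula the $X_j$ may be rectangular. A \df{signature matrix} is a
matrix $K$ with $K=K^*=K^{-1}$. A subspace is \df{$K$-nonnegative} if
$\xi^*K\xi\ge0$ for each of its vectors $\xi$.

The \df{free ball} $\bbB_\varepsilon$ consists of the sets
\[
 \bbB_\varepsilon(n)=\Big\{X\in M_n(\C)^\gv:
 \sum_j X_j^*X_j\prec\varepsilon^2I_n\Big\},\qquad n\ge1.
\]
It is closed under direct sums. A property holds \df{near $0$} if it holds on
some free ball.

\subsection{Rational functions and their realizations}
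The \df{nc rational functions regular at $0$} are the functions
\begin{equation}\label{e:general}
 r(x)=a^*\big(I-\Lambda_F(x)-\Lambda_G(x^*)\big)^{-1}b=\sum_w r_w\,w,
 \qquad r_w=a^*w(F,G)b;
\end{equation}
see \cite{BR11,HMV06}. Here $a,b$ are vectors, $F,G$ are tuples of square
matrices, and $w(F,G)$ is the word $w$ with $F_j$ in place of $x_j$ and $G_j$
in place of $x_j^*$. The series converges absolutely near $0$, and functions
that agree near $0$ are identified. The function $r$ is \df{analytic} if no
$x_j^*$ occurs in its series, and \df{symmetric} if $r_{w^*}=\overline{r_w}$
for all $w$.

A \df{symmetric realization} of $r$ is a formula
\begin{equation}\label{e:real}
 r(x)=c^*\Delta(x)c,\qquad
 \Delta(x)=\big(K-\Lambda_B(x)-\Lambda_B(x)^*\big)^{-1},
\end{equation}
with $c\in\C^d$, $B\in M_d(\C)^\gv$ and $K$ a signature matrix. It is
\df{minimal} if the power series coefficients $w(KB,KB^*)Kc$ of $\Delta(x)c$
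span $\C^d$. Each nonzero symmetric $r$ has a minimal symmetric realization
(Lemma \ref{l:minimal}).

The \df{complex Hessian} and the \df{full Hessian} of $r$ at $X$, in the
direction of a tuple $H$ of the same size, are
\[
 r_{x,x^*}(X)[H]=\frac{\partial^2}{\partial z\,\partial\bar z}\,
 r(X+zH)\Big|_{z=0},\qquad
 r''(X)[H]=\frac{d^2}{dt^2}\,r(X+tH)\Big|_{t=0},
\]
where $z$ is complex and $t$ is real. A symmetric $r$ is \df{plurisubharmonic},
or \df{plush}, on $\bbB_\varepsilon$ if $r_{x,x^*}(X)[H]\succeq0$ for all
$X\in\bbB_\varepsilon$ and all $H$. It is \df{convex} on $\bbB_\varepsilon$ if
the same is true of $r''$. Restricting to line segments shows that the latter
condition is ordinary matrix convexity on each $\bbB_\varepsilon(n)$.

\subsection{Main results}
The theorem to be proved is the following.

\begin{theorem}[\cite{DHKMV20}]\label{t:main}
For a symmetric nc rational function $r$ regular at $0$, the following are
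equivalent.
\begin{enumerate}[\rm(i)]
\item $r$ is plush near $0$.
\item For some $\hv\ge1$ there are a symmetric nc rational function $f$ in
$\hv$ variables, regular at $0$ and convex near $0$, and a tuple
$q=(q_1,\dots,q_\hv)$ of analytic nc rational functions, regular and vanishing
at $0$, with $r=f\circ q$.
\end{enumerate}
\end{theorem}

As in \cite{DHKMV20}, convexity of $f$ is required near the point $q(0)$, which
a translation places at the origin. Theorem \ref{t:main} is obtained from a
more precise statement.

\begin{theorem}\label{t:explicit}
Let \eqref{e:real} be a minimal symmetric realization, and let $P$ and $P_*$ be
the orthogonal projections onto $\rng B$ and $\rng B^*$. With
$y=(y_{k\ell})$ a $d\times d$ matrix of free variables, set
\begin{align}
 f(y)&=\begin{bmatrix}c\\c\end{bmatrix}^*
 \begin{bmatrix}K&-PyP_*\\-P_*y^*P&K\end{bmatrix}^{-1}
 \begin{bmatrix}c\\c\end{bmatrix}-c^*Kc,\label{e:f}\\
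 q(x)&=\Lambda_B(x)\big(I-K\Lambda_B(x)\big)^{-1},\label{e:q}
\end{align}
and regard $q$ as the tuple of its $d^2$ entries. Then $r=f\circ q$, and the
following are equivalent.
\begin{enumerate}[\rm(a)]
\item $r$ is plush near $0$.
\item $\rng B$ and $\rng B^*$ are both $K$-nonnegative.
\item $f$ is convex near $0$.
\end{enumerate}
\end{theorem}

Here is the idea. Plushness makes each of $\rng B$ and $\rng B^*$ nonnegative,
whereas convexity asks for their sum to be nonnegative. Formula \eqref{e:f}
puts the two subspaces into separate copies of $\C^d$, where there are no cross
terms between them.

\subsection{Background and earlier proofs}
Plush polynomials were classified in \cite{GHV11,Gre12}, and convex rational
functions in \cite{HMV06}. Theorem \ref{t:main} and the equivalence of (a) and
(b) are due to Dym, Helton, Klep, McCullough and Vol\v{c}i\v{c}. To get from
(b) to a factorization, they enlarge the two ranges to maximal nonnegative
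subspaces and use the associated angular operators to build a formal series in
infinitely many variables. They match its moments with those of $r$, return to
finitely many variables by a convexotonic map, and treat linearly dependent
$B_j$ separately.

Pascoe \cite{Pas20} gave a second argument, which applies to all uniformly real
analytic free functions and also gives global and uniqueness statements not
considered here; see \cite{Pas26} for a recent application. He forms two
Hilbert spaces from infinite matrices of Taylor coefficients, defines an
operator between them for each analytic word, bounds the growth of these
operators, and assembles them into series that represent the given function.
The factors in his theorem are operator-valued analytic functions, so one more
step is needed to obtain rational factors in finitely many variables.

The proof below replaces both constructions by one block matrix multiplication
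(Lemma \ref{l:double}). The saving comes from factoring $r$ before any
positivity is used, directly on the indefinite space $(\C^d,K)$. There are then
no auxiliary Hilbert spaces to construct and no moments to match, and $f$ and
$q$ are visibly rational.

The individual ingredients have precedents. Lemma \ref{l:double} is a form of
Faddeev's resolvent equations \cite{Fad63} for two potentials, and is related
to the summation of alternating products in free probability
\cite[Lemma 3.1]{Leh01}. Up to linear maps, \eqref{e:q} is the analytic factor
used in \cite{DHKMV20}, and a block inverse as in \eqref{e:f}, with identities
on the diagonal, occurs in Pascoe's formula. Both papers test the Hessian at
$X\oplus0$, as is done in Section \ref{sec:necessary}. Lemma \ref{l:reach} is a
variant of a lemma from \cite{CHSY03}, proved by the direct sum argument used
in \cite{Pas20,JKMMP22}. Proposition \ref{p:convex} is in \cite{DHKMV20}; its
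proof here uses a square root in the manner of the root butterfly realization
of \cite{JKMMP22}. None of these results is assumed below.

\subsection{Readers' guide}
Section \ref{sec:prelim} contains standard facts, with proofs, and experts can
skip it. Section \ref{sec:necessary} shows that (a) implies (b). Section
\ref{sec:convex} gives a sufficient condition for convexity and the easy half
of Theorem \ref{t:main}. The block identity and the proofs of the two theorems
are in Section \ref{sec:factor}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The two Hessians}
Let $r$ be as in \eqref{e:real} and let $X,H\in M_n(\C)^\gv$. Abbreviate
$\Delta=\Delta(X)$, $\Lambda=\Lambda_B(H)$ and $C=c\otimes I_n$. The second
order term in the Neumann expansion of
$r(X+zH)=C^*(\Delta^{-1}-z\Lambda-\bar z\Lambda^*)^{-1}C$ gives
\begin{align}
 r_{x,x^*}(X)[H]&=C^*\Delta\,
 (\Lambda^*\Delta\Lambda+\Lambda\Delta\Lambda^*)\,\Delta C,\label{e:chess}\\
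 r''(X)[H]&=2\,C^*\Delta\,(\Lambda+\Lambda^*)\,\Delta\,
 (\Lambda+\Lambda^*)\,\Delta C.\label{e:fhess}
\end{align}

\subsection{Coefficients and minimal realizations}

\begin{lemma}\label{l:identity}
If the function \eqref{e:general} vanishes near $0$, then every $r_w$ is $0$.
\end{lemma}

\begin{proof}
Given a word $w=\ell_1\cdots\ell_m$, let $e_0,\dots,e_m$ be the standard basis
of $\C^{m+1}$ and put
$X_j=\sum_{k:\,\ell_k=x_j}e_{k-1}e_k^*+\sum_{k:\,\ell_k=x_j^*}e_ke_{k-1}^*$.
For a word $w'$ of length $m$, the entry $e_0^*w'(X)e_m$ is $1$ if $w'=w$ and
$0$ otherwise. So $r_w$ is the coefficient of $t^m$ in $e_0^*r(tX)e_m$, which
vanishes for small real $t$.
\end{proof}

The next lemma is the usual Hankel construction; compare \cite{BR11} and
\cite[Section 4]{HMV06}.

\begin{lemma}\label{l:minimal}
A nonzero symmetric $r$ as in \eqref{e:general} has a minimal symmetric
realization.
\end{lemma}

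\begin{proof}
Extend $\lambda(w)=r_w$ linearly to $\C\lax$. The form
$(p,s)\mapsto\lambda(s^*p)$ is hermitian. Its null space is a left ideal, and
has finite codimension because it contains the kernel of $p\mapsto p(F,G)b$.
Diagonalizing the form on the quotient gives a linear surjection
$\pi:\C\lax\to\C^d$, a signature matrix $K$ and matrices $B_j$ with
\[
 \lambda(s^*p)=\pi(s)^*K\pi(p),\qquad \pi(x_jp)=KB_j\pi(p).
\]
From $\pi(s)^*K\pi(x_j^*p)=\pi(x_js)^*K\pi(p)=\pi(s)^*B_j^*\pi(p)$ we get
$\pi(x_j^*p)=KB_j^*\pi(p)$. Put $c=K\pi(1)$. Then the coefficient of $w$ in
$\Delta(x)c$ is $\pi(w)$. These vectors span $\C^d$, and $c^*\pi(w)=r_w$.
\end{proof}

\section{A realization theoretic consequence of plushness}
\label{sec:necessary}

\begin{prop}\label{p:necessary}
If \eqref{e:real} is minimal and $r$ is plush near $0$, then $\rng B$ and
$\rng B^*$ are $K$-nonnegative.
\end{prop}

Minimality enters only through the following lemma.

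\begin{lemma}\label{l:reach}
Suppose \eqref{e:real} is minimal, $\Delta$ is defined on $\bbB_\varepsilon$,
and $E\in M_d(\C)^\kv$. Then each vector in $\rng E$ equals
$\Lambda_E(R)\Delta(X)(c\otimes v)$ for some $n$, some
$X\in\bbB_\varepsilon(n)$, some $v\in\C^n$ and some tuple of rows
$R\in(\C^{1\times n})^\kv$.
\end{lemma}

\begin{proof}
The vectors of this form make up a subspace $\mathcal V$ of $\C^d$: to scale
one, scale $v$, and to add two, take the direct sums of the $X$'s and of the
$v$'s and concatenate the rows. Let $a\perp\mathcal V$. Letting $X$, $v$ and
one row $R_j$ vary, with the other rows zero, shows that $a^*E_j\Delta(x)c$
vanishes on $\bbB_\varepsilon$. Lemma \ref{l:identity} and minimality give
$a^*E_j=0$ for each $j$. Thus $a\perp\rng E$, and so
$\rng E\subseteq\mathcal V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:necessary}]
Choose $\varepsilon$ so that $\Delta$ is defined and $r$ is plush on
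$\bbB_\varepsilon$. Given $X\in\bbB_\varepsilon(n)$, $v\in\C^n$ and
$R,S\in(\C^{1\times n})^\gv$, let $u=\Delta(X)(c\otimes v)$ and
\[
 \widehat X_j=\begin{bmatrix}X_j&0\\0&0\end{bmatrix},\qquad
 \widehat H_j=\begin{bmatrix}0&S_j^*\\R_j&0\end{bmatrix},\qquad
 \widehat v=\begin{bmatrix}v\\0\end{bmatrix}.
\]
Then $\widehat X\in\bbB_\varepsilon(n+1)$. On
$\C^d\otimes\C^{n+1}=(\C^d\otimes\C^n)\oplus\C^d$ we have
$\Delta(\widehat X)=\Delta(X)\oplus K$, so
$\Delta(\widehat X)(c\otimes\widehat v)=u\oplus0$. The matrices
$\Lambda_B(\widehat H)$ and $\Lambda_B(\widehat H)^*$ send $u\oplus 0$ to
$0\oplus\xi$ and $0\oplus\eta$ respectively, where $\xi=\Lambda_B(R)u$ and
$\eta=\Lambda_{B^*}(S)u$. Hence, by \eqref{e:chess},
\[
 0\le\widehat v^{\,*}\,r_{x,x^*}(\widehat X)[\widehat H]\,\widehat v
 =\xi^*K\xi+\eta^*K\eta .
\]
Take $S=0$. By Lemma \ref{l:reach}, $\xi$ can be any vector in $\rng B$, so
$\rng B$ is $K$-nonnegative. Taking $R=0$ does the same for $\rng B^*$.
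\end{proof}

\section{Convex functions and their composites}\label{sec:convex}

\begin{prop}\label{p:convex}
Let \eqref{e:real} be any symmetric realization, minimal or not. If
$\rng B+\rng B^*$ is $K$-nonnegative, then $r$ is convex near $0$.
\end{prop}

\begin{proof}
Choose $\varepsilon$ with $2\varepsilon\sum_j\|B_j\|<1$, let
$X\in\bbB_\varepsilon(n)$, and write $K$ for $K\otimes I_n$. Let $\Pi$ be the
orthogonal projection onto $(\rng B+\rng B^*)\otimes\C^n$. By hypothesis
$0\preceq\Pi K\Pi\preceq I$; let $D=(\Pi K\Pi)^{1/2}$. The self-adjoint matrix
$T=\Lambda_B(X)+\Lambda_B(X)^*$ satisfies $T=\Pi T\Pi$ and $\|T\|<1$. Therefore
\[
 \Pi\Delta(X)\Pi=\sum_{m\ge0}\Pi K(TK)^m\Pi=\sum_{m\ge0}D^2(TD^2)^m
 =D(I-DTD)^{-1}D\succeq0 .
\]
In \eqref{e:fhess} the range of $\Lambda+\Lambda^*$ lies in that of $\Pi$, so
$r''(X)[H]\succeq0$.
\end{proof}

\begin{prop}\label{p:compose}
In Theorem \ref{t:main}, {\rm(ii)} implies {\rm(i)}.
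\end{prop}

\begin{proof}
Let $f$ be convex on $\bbB_\varepsilon$. The series of $q$ has no constant term
and its coefficients grow at most geometrically, so $q$ maps some $\bbB_\delta$
into $\bbB_\varepsilon$. For $X\in\bbB_\delta$ and any $H$, the function
$q(X+zH)=Y+zE+O(z^2)$ is holomorphic in $z$. The chain rule, and the fact that
$4\,\partial^2/\partial z\,\partial\bar z$ is the Laplacian, give
\[
 (f\circ q)_{x,x^*}(X)[H]=f_{y,y^*}(Y)[E]
 =\tfrac14\big(f''(Y)[E]+f''(Y)[iE]\big)\succeq0.\qedhere
\]
\end{proof}

\section{Plush rational functions factor through convex ones}
\label{sec:factor}

The equality $r=f\circ q$ in Theorem \ref{t:explicit} is an instance of an
identity for matrices.

\subsection{Doubling the resolvent}

\begin{lemma}\label{l:double}
Let $K$ be a signature matrix, let $L$ be a matrix of the same size with
$\|L\|<\frac12$, and put $W=L(I-KL)^{-1}=(I-LK)^{-1}L$. Then
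\begin{equation}\label{e:double}
 \begin{bmatrix}I&I\end{bmatrix}
 \begin{bmatrix}K&-W\\-W^*&K\end{bmatrix}^{-1}
 \begin{bmatrix}I\\I\end{bmatrix}=(K-L-L^*)^{-1}+K .
\end{equation}
\end{lemma}

\begin{proof}
The inverses exist because $K$ is unitary, $\|L+L^*\|<1$ and $\|W\|<1$. Let
$M=K-L-L^*$. Since $W(I-KL)=L$ and $W^*(I-KL^*)=L^*$,
\[
 \begin{bmatrix}K&-W\\-W^*&K\end{bmatrix}
 \begin{bmatrix}I-KL^*\\I-KL\end{bmatrix}
 =\begin{bmatrix}I\\I\end{bmatrix}M .
\]
So the left side of \eqref{e:double} is
$(2I-KL^*-KL)M^{-1}=(I+KM)M^{-1}=M^{-1}+K$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:explicit} and \ref{t:main}}

\begin{proof}[Proof of Theorem \ref{t:explicit}]
The entries of $q$ are analytic, rational and zero at $0$. Since
$PB_j=B_j=B_jP_*$ and $q=\Lambda_B+\Lambda_BK\Lambda_B+\cdots$, we have
$PqP_*=q$. For $X$ near $0$, apply Lemma \ref{l:double} to $K\otimes I_n$ and
$L=\Lambda_B(X)$, so that $W=q(X)$. Multiplying \eqref{e:double} by
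$c^*\otimes I_n$ on the left and $c\otimes I_n$ on the right gives
$f(q(X))=r(X)$.

Now (a) implies (b) by Proposition \ref{p:necessary}, and (c) implies (a) by
Proposition \ref{p:compose}. Assume (b). Formula \eqref{e:f} is a symmetric
realization of $f+c^*Kc$ with signature matrix $K\oplus K$, in which the
coefficient attached to $y_{k\ell}$ is
\[
 A_{k\ell}=\begin{bmatrix}0&Pe_ke_\ell^*P_*\\0&0\end{bmatrix},
\]
where $e_1,\dots,e_d$ is the standard basis of $\C^d$. Thus $\rng A+\rng A^*$
lies in the subspace $\rng B\oplus\rng B^*$ of $\C^d\oplus\C^d$, which is
$(K\oplus K)$-nonnegative by (b). Proposition \ref{p:convex} gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Proposition \ref{p:compose} is one direction. For the other, the case $r=0$ is
trivial. If $r\ne0$ is plush near $0$, apply Theorem \ref{t:explicit} to the
realization from Lemma \ref{l:minimal}.
\end{proof}

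Two further conclusions of \cite{DHKMV20} can be read off from the argument.

\begin{rem}
Suppose $r$ is not constant, and let $\mathcal A$ be the span of the nonempty
products of $KB_1,\dots,KB_\gv$. The coefficients of $q$ span $K\mathcal A$.
Restricting $y$ in \eqref{e:f} to this subspace is a linear substitution, so it
preserves convexity near $0$. One may therefore take $\hv=\dim\mathcal A$,
which is the number of variables used in \cite{DHKMV20}.\qed
\end{rem}

\begin{rem}
For minimal realizations the converse of Proposition \ref{p:convex} holds. In
the notation of the proof of Proposition \ref{p:necessary}, formula
\eqref{e:fhess} gives
\[
 \widehat v^{\,*}\,r''(\widehat X)[\widehat H]\,\widehat v
 =2(\xi+\eta)^*K(\xi+\eta).
\]
By Lemma \ref{l:reach} with $E=(B,B^*)$, the vector $\xi+\eta$ can be any
element of $\rng B+\rng B^*$.\qed
\end{rem}

\end{document}
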